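\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\frg}{\mathfrak g}
\newcommand{\fru}{\mathfrak u}
\newcommand{\TN}{\tilde T_N}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Arithmetic QUE for arbitrary linear maps]{Arithmetic Quantum Unique Ergodicity for Arbitrary Symplectic Linear Maps and Hecke Groups}
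\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantized linear symplectic maps of the $2d$-dimensional torus, with no assumption on the eigenvalues and with an arbitrary, possibly noncommutative, algebraic group of Hecke symmetries. We show that arithmetic quantum unique ergodicity holds exactly when the identity component of this group has no invariant isotropic rational subspace. It then holds with the rate $N^{-1/(2d+1)+\epsilon}$, which is the best rate valid for all groups. For the symplectic polynomials in a given map, and for its full centralizer, we make the criterion explicit and find the exact decay exponent of every Fourier mode.
\end{abstract}
\maketitle

\section*{Introduction}
Linear maps of the torus, first quantized by Hannay and Berry \cite{HB}, are among the few chaotic systems whose individual eigenfunctions can be analysed. The strongest results use arithmetic symmetries of the quantized map, which are usually taken to form a maximal torus of the symplectic group. This requires the map to have distinct eigenvalues. Here we allow any map and any algebraic group of symmetries.

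\subsection*{Quantized linear maps}
We follow the conventions of \cite{K1}. Vectors are rows, $\omega(x,y)=x_1\cdot y_2-x_2\cdot y_1$, and $e_N(t)=e^{2\pi it/N}$. Put $N'=N$ for odd $N$ and $N'=2N$ for even $N$. The space $\calH_N=L^2((\Z/N\Z)^d)$ carries unitary operators $\TN(n)$, depending on $n\in\Z^{2d}$ modulo $N'$, and a smooth function on $\mathbb T^{2d}$ is quantized by
\[\Op_N(f)=\sum_n\hat f(n)(-1)^{Nn_1\cdot n_2}\TN(n).\]
Each $B\in\Sp(2d,\Z/N'\Z)$ has a unitary $U_N(B)$, unique up to a phase, with
\[U_N(B)^{-1}\TN(n)U_N(B)=\TN(nB).\]
For $A$ in the theta group $\Sp_\theta(2d,\Z)$, the operator $U_N(A)$ is the quantum propagator. We write $f_n(x)=e^{2\pi in\cdot x}$.

\subsection*{Arithmetic Quantum Unique Ergodicity}
Eigenfunctions of $U_N(A)$ need not equidistribute \cite{FND}. For $d=1$, Kurlberg and Rudnick \cite{KR} proved that joint eigenfunctions of $U_N(A)$ and a commuting group of Hecke operators do, at the rate $N^{-1/4+\epsilon}$.

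Kelmer \cite[Theorems 2 and 3]{K1} treated matrices with distinct eigenvalues in any dimension. He showed that their Hecke eigenfunctions equidistribute if and only if $A$ has no invariant isotropic rational subspace. He obtained the rate $N^{-d_n/4+\epsilon}$ for $f_n$, where $2d_n$ is the dimension of the smallest invariant subspace containing $n$. He also pointed out \cite[Remark 2.1]{K1} that for repeated eigenvalues the centralizer may be noncommutative, so that even the choice of Hecke group is unclear.

For prime $N$ the exponent $d_n/2$ holds \cite{K1,GH1,GH2}, but for $d=1$ and $N=p^3$ there are matrix elements of size $N^{-1/3}$ \cite{K2}. Without Hecke operators, equidistribution is known under further conditions on $A$, again including distinct eigenvalues, for almost all $N$ \cite{KORS} and for powers of a suitable fixed prime \cite{BS}. Periodic maps and shears, whose eigenvalues may repeat, are studied without Hecke operators in \cite{FD}.

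\subsection*{Hecke families}
Let $G\subseteq\Sp_{2d}$ be an algebraic subgroup defined over $\Q$, with identity component $G^0$. Put $G(\Z_p)=G(\Q_p)\cap\Sp(2d,\Z_p)$ and $G(\hat\Z)=\prod_pG(\Z_p)$. A \emph{Hecke family of type $G$} is a sequence of subgroups $C(N)\subseteq\Sp(2d,\Z/N'\Z)$ such that, for some even integer $N_0$,
\begin{itemize}
\item every $C(N)$ contains the reduction of $\{g\in G(\hat\Z):g\equiv I\bmod N_0\}$;
\item $C(N)$ equals the reduction of $G(\hat\Z)$ when $(N,N_0)=1$.
\end{itemize}
The Hecke operators are the $U_N(B)$ with $B\in C(N)$. A \emph{Hecke multiplet} is a minimal nonzero subspace $\calM\subseteq\calH_N$ invariant under them. If they commute, the multiplets are the lines spanned by Hecke eigenfunctions. With $P_\calM$ the orthogonal projection, put
\[\Delta_N(f)=\sup_{\calM}\left|\frac{\Tr(\Op_N(f)P_\calM)}{\dim\calM}-\int_{\mathbb T^{2d}}f\right|.\]
The family is \emph{arithmetically QUE} if $\Delta_N(f)\to0$ for every smooth $f$.

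Every $A\in\Sp_\theta(2d,\Z)$ has two canonical families. Let $*$ denote the symplectic adjoint, so that $A^*=A^{-1}$.
\begin{itemize}
\item $C_A(N)$ is generated by $A$ and the images of those $\beta\in\Z[A]/N'\Z[A]$ with $\beta\beta^*=1$. For distinct eigenvalues this is Kelmer's Hecke group, with $A$ adjoined.
\item $Z_A(N)$ is generated by $A$ and the symplectic matrices commuting with $A$ modulo $N'$.
\end{itemize}
For even $N$ we keep, as in \cite{K1}, only those generators other than $A$ that are $\pm1$ modulo $4$. The types of these families are the group of symplectic elements of $\Q[A]$ and the centralizer of $A$, because the defining group schemes are smooth away from finitely many primes. By \cite[Corollary 1.5]{K1}, the operators of the first family commute, and those of the second commute with $U_N(A)$. In both cases each multiplet lies in an eigenspace of the propagator.

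\subsection*{Results}
Our first result is a criterion valid for every Hecke family.

\begin{thm}\label{tMAIN}
A Hecke family of type $G$ is arithmetically QUE if and only if $G^0$ has no nonzero invariant isotropic rational subspace. In that case, for every smooth $f$ and all $N$,
\[\Delta_N(f)\ll_{f,\epsilon}N^{-\frac1{2d+1}+\epsilon}.\]
For every $d$ there is such a $G$, containing a hyperbolic element of $\Sp_\theta(2d,\Z)$, for which this exponent is optimal.
\end{thm}

It follows from a dichotomy for individual modes, which assumes nothing about $G$. Let $E(n)$ be the span of $\{ng-n:g\in G^0\}$. This is an invariant subspace defined over $\Q$.

\begin{thm}\label{tMODE}
Fix a Hecke family of type $G$ and let $0\ne n\in\Z^{2d}$. If $E(n)$ is isotropic, then $\Delta_p(f_n)\geq(2[G:G^0])^{-1}$ for all primes $p\nmid N_0$. Otherwise, for all $N$,
\[\Delta_N(f_n)\ll_\epsilon\norm n^CN^{-\frac1{2d+1}+\epsilon}.\]
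\end{thm}

Here and below, $C$ and the implied constants may depend on the family but not on $n$ or $N$. For the two canonical families we obtain the exact exponent of each mode. The first statement is Kelmer's theorem without its hypothesis on the eigenvalues, and with the optimal rate.

\begin{thm}\label{tPOLY}
For any $A\in\Sp_\theta(2d,\Z)$, the family $C_A(N)$ is arithmetically QUE if and only if $A$ has no nonzero invariant isotropic rational subspace. In that case
\[\Delta_N(f_n)\ll_\epsilon\norm n^CN^{-d_n/3+\epsilon}\qquad(n\neq0),\]
and for each $n\ne0$ we have $\Delta_N(f_n)\gg N^{-d_n/3}$ for infinitely many $N$.
\end{thm}

The full centralizer removes some of the scars. Consider the condition
\begin{equation}\tag{S}\label{eS}
\begin{gathered}
A\text{ is diagonalizable over }\C,\text{ and each of its eigenvalues}\\
\text{is Galois conjugate to its inverse.}
\end{gathered}
\end{equation}
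Under \eqref{eS} write $\Q^{2d}=\bigoplus E_\theta$ and $n=\sum n_\theta$, where $\theta$ runs over the Galois orbits of eigenvalues and $E_\theta$ is the kernel of the corresponding irreducible polynomial in $A$. Define
\[\kappa(n)=\sum_{n_\theta\ne0}\kappa_\theta\dim E_\theta,\qquad
\kappa_\theta=\begin{cases}1/6&\text{for simple eigenvalues,}\\1/4&\text{for repeated eigenvalues other than }\pm1,\\1/2&\text{for the eigenvalues }\pm1.\end{cases}\]

\begin{thm}\label{tCENT}
For any $A\in\Sp_\theta(2d,\Z)$, the family $Z_A(N)$ is arithmetically QUE if and only if \eqref{eS} holds. In that case
\[\Delta_N(f_n)\ll_\epsilon\norm n^CN^{-\kappa(n)+\epsilon}\qquad(n\ne0),\]
and for each $n\ne0$ we have $\Delta_N(f_n)\gg N^{-\kappa(n)}$ for infinitely many $N$.
\end{thm}

This also decides which maps can be desymmetrized successfully at all.

\begin{cor}\label{cEXIST}
If \eqref{eS} holds, there is an arithmetically QUE Hecke family containing $A$ whose operators commute. If \eqref{eS} fails, no sequence of groups of symplectic matrices commuting with $A$ modulo $N'$ is arithmetically QUE.
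\end{cor}

\begin{rem}
Let $A$ be the direct sum of $m\geq2$ copies of $\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$. It has an invariant isotropic rational subspace exactly when $\sum_{i\le m}(x_i^2-3y_i^2)$ represents zero over $\Q$, that is, when $m\geq3$. So the eigenfunctions for $C_A(N)$ equidistribute for $m=2$, with exponent $1/3$, and can scar for $m\geq3$. The multiplets for $Z_A(N)$ equidistribute for every $m\ge2$, with exponent $m/2$.
\end{rem}

\begin{rem}
The upper bounds hold for every density matrix commuting with the Hecke operators. Nothing is claimed about single vectors inside a multiplet of dimension greater than one. For a general $G$ we give only the best uniform exponent, and do not determine the exponent of each mode.
\end{rem}

\subsection*{Outline}
Section \ref{sAV} reduces the problem to the norm of an average of the operators $\TN$ over an orbit. Such averages are the starting point of \cite{KR,K1}, where they are bounded through traces of powers. In Section \ref{sGEN} we bound the norm directly from the commutation relation, by an induction on $p$-adic scales. The idea that noncommutation along an orbit forces invariant states to be tracial appears, for irrational rotation algebras, in work of Narnhofer and Thirring \cite{NT}. Section \ref{sREP} proves the upper bounds for the canonical families, and Section \ref{sLOW} proves all the lower bounds. The appendix adapts to $p$-adic fields H\"ormander's $L^2$ estimate and the dyadic treatment of fold singularities due to Phong--Stein and Cuccagna, which was applied to the Heisenberg group in \cite{MS}.

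\section{Orbit Averages}\label{sAV}
\subsection{Weyl systems}
For a $p$-adic field $F$ we write $\calO$ for its integers, $\varpi$ for a uniformizer and $q=|\varpi|^{-1}$ for the size of the residue field. Haar measure gives $\calO$ mass one. The \emph{level} of a nontrivial additive character $\psi$ is the least $k$ with $\psi(\varpi^k\calO)=1$. A \emph{Weyl system} on a symplectic space over $F$, or on a lattice in it, is a strongly continuous family of unitary operators with
\[W(x)W(y)=\psi(\omega(x,y))W(x+y).\]

\begin{lem}\label{lWEYL}
Every Weyl system on a lattice is contained in the restriction of one on the whole space. For a system on the whole space and a compactly supported complex measure $\nu$, the norm of $\int W\,d\nu$ does not depend on the system. It is unchanged by translating $\nu$, and does not increase when $\nu$ is restricted to a coset of a lattice.
\end{lem}
\begin{proof}
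The first statement follows by inducing to the Heisenberg group of the whole space, and the second is the Stone--von Neumann theorem. Translations are handled by $W(x+y)=W(y/2)W(x)W(y/2)$. Conjugating by $W(y)$ multiplies $\nu$ by a character, and all characters arise in this way. On the support of $\nu$, the indicator of a coset is an average of unimodular multiples of characters.
\end{proof}

\subsection{Reduction to prime powers}
By \cite[Proposition 1.1]{K1},
\[\TN(x)\TN(y)=\psi(\omega(x,y))\TN(x+y),\qquad\psi(t)=e_{2N}((1+N^2)t).\]
By periodicity we may take $x,y\in\hat\Z^{2d}$. If $p^k\,\|\,N$ with $k\geq1$, the restriction $W$ of $\TN$ to $\Z_p^{2d}$ is a Weyl system. We extend $\psi|_{\Z_p}$ to $\Q_p$. The commutator character $\eta(t)=\psi(2t)$ then has level $k$.

We may replace $N_0$ by any multiple. We do so finitely many times, independently of $n$, and assume from the start that $(2d+3)!$ divides $N_0$. Put $\Gamma_p=\{g\in G(\Z_p):g\equiv I\bmod N_0\}$ and $\Gamma=\prod\Gamma_p$. Since vectors at different primes are orthogonal,
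\[D_N(n):=\int_\Gamma\TN(ng)\,dg=\prod_{p|N}\calD_p,\qquad\calD_p=\int_{\Gamma_p}W(ng)\,dg,\]
where the Haar measures have mass one. A density matrix commuting with the Hecke operators gives the same expectation to $\TN(n)$ and $D_N(n)$. Hence
\begin{equation}\label{eUP}
\Delta_N(f_n)\le\norm{D_N(n)}\le\prod_{p|N}\norm{\calD_p}\qquad(n\ne0).
\end{equation}
In this product we may lose a factor $O((k+1)^C)$ at each prime, as these losses multiply to $O_\epsilon(N^\epsilon)$.

For any probability measure $\nu$ on $\Gamma_p$, the operator $\calD_p$ is an average of unitary conjugates of $\int W(ng)\,d\nu(g)$. Therefore
\begin{equation}\label{eSUB}
\norm{\calD_p}\le\norm{\int W(ng)\,d\nu(g)}.
\end{equation}
The same holds with any compact subgroup in place of $\Gamma_p$.

\section{Arithmetic Quantum Unique Ergodicity}\label{sGEN}
In this section we prove the upper bound in Theorem \ref{tMODE}. Let $\frg$ be the Lie algebra of $G$ and put $\varphi(g)=\omega(n,ng)$, so that $\omega(ns,nt)=\varphi(ts^{-1})$.

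\subsection{Reduction to scalar kernels}
\begin{lem}\label{lSOFT}
Let $s\mapsto x_s$ and $t\mapsto y_t$ be measurable maps from finite measure spaces $I,J$ to $\Z_p^{2d}$, and let $Y\subseteq I\times J$ be measurable. Let $R$ be the integral operator with kernel $1_Y(s,t)\eta(\omega(x_s,y_t))$. Then
\[\norm{\iint_YW(x_s)^*W(y_t)\,ds\,dt}\le\sqrt{|I||J|}\,\norm R.\]
\end{lem}
\begin{proof}
For unit vectors $\phi,\phi'$ the commutation relation gives
\[\langle W(x_s)^*W(y_t)\phi,\phi'\rangle=\overline{\eta(\omega(x_s,y_t))}\,\langle W(-x_s)\phi,W(-y_t)\phi'\rangle.\]
The integral over $Y$ is thus the bilinear form of the kernel of $R$, conjugated, evaluated on two vector valued functions with $L^2$ norms $\sqrt{|I|}$ and $\sqrt{|J|}$.
\end{proof}

The next lemma passes from a group to a subgroup. Let $\calC\subset\Sp(2d,\Z_p)$ be a compact commutative group with a Haar measure $\mu$, and let $\calC'$ be an open subgroup. For $I\subseteq\calC$ put $D_I=\int_IW(ns)\,d\mu(s)$.

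\begin{lem}\label{lSTEP}
Fix a symmetric relation $\sim$ on the cosets of $\calC'$, with each coset related to at most $z$ cosets. Let $R$ be the operator on $L^2(\calC)$ with kernel $\eta(\varphi(ts^{-1}))$ on unrelated pairs of cosets and zero on related pairs. Let $\sigma$ be the largest norm of one of its blocks $I\times J$. Then
\[\norm{D_\calC}^2\le z^2\norm{D_{\calC'}}^2+\mu(\calC)\big(\norm R+z\sigma\big).\]
\end{lem}
\begin{proof}
Expand $D_\calC^*D_\calC=\sum_{I,J}D_I^*D_J$. By Lemma \ref{lSOFT}, the unrelated pairs contribute at most $\mu(\calC)\norm R$. The related pairs contribute at most $z\norm{\sum_ID_I^*D_I}$, since
\[\sum_{I\sim J}|\langle D_J\phi,D_I\phi\rangle|\le z\sum_I\norm{D_I\phi}^2.\]
Now $\sum_ID_I^*D_I$ has the same norm as the block matrix $(D_ID_J^*)_{I,J}$, which is at most $\max_I\sum_J\norm{D_ID_J^*}$. All the $D_I$ are unitarily conjugate, so each related term is at most $\norm{D_{\calC'}}^2$. Each unrelated term is at most $\mu(\calC')\sigma$, by Lemma \ref{lSOFT} applied to the vectors $-ns$ and $-nt$. Hence $\norm{\sum_ID_I^*D_I}\le z\norm{D_{\calC'}}^2+\mu(\calC)\sigma$.
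\end{proof}

\subsection{One-parameter subgroups}\label{sONE}
Let $X\in\frg$ be an integer matrix and put $a_i=\omega(n,nX^i)$. This vanishes for even $i$. In this subsection and the next, suppose that $a_i\neq0$ for some $2\le i\le2d+1$. Let $j$ be the least such index, so that $j\geq3$ is odd. Put $a=a_j$ and $j'=\max(j,4)$.

\begin{prop}\label{pONE}
Suppose that $l_0\geq v_p(a)+j+1$, or that $l_0=1$ and $p\nmid aN_0$. Then
\[\norm{\int_{p^{l_0}\Z_p}W(ne^{tX})\,dt}\ll_d|a|_p^{-1}p^{-k/j'}.\]
\end{prop}
\begin{proof}
Let $M_l$ be the square of the norm of the integral over $p^l\Z_p$. Put $k'=k-v_p(a)$; we may assume $k'>0$. For $l\geq l_0$ and $i>j$ we have
\[l(i-j)\geq v_p(a)+v_p(i!)+1,\]
and the difference tends to infinity with $i$. In the first case this follows from $v_p(i!)\le i-1$. In the second it is clear for $i<p$, and for $i\geq p$ it follows from $v_p(i!)\le(i-1)/(p-1)$ and $p\geq j+2$. Consequently
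\[\varphi(e^{p^luX})=a_1p^lu+\frac{ap^{lj}}{j!}\big(u^j+j!\,p\,g(u)\big),\]
where $g$ is a power series with coefficients in $\Z_p$ tending to zero.

Apply Lemma \ref{lSTEP} to $p^l\Z_p\supset p^{l+1}\Z_p$, with the measure $dt$ and with equality as the relation. The kernel of $R$ is supported on $|t-s|=p^{-l}$, and the linear term of the phase does not affect its norm. After rescaling, Lemma \ref{lPOWER} applies with a character of level at least $k'-lj$. It gives $\sigma\le\norm R\ll p^{-l}p^{-(k'-lj)/2}$. Since $z=1$, we obtain
\[M_l\le M_{l+1}+O\big(p^{-k'/2+l(j/2-2)}\big).\]
Iterate this for $l_0\le l<k'/j$, and finish with the trivial bound $M_l\le p^{-2l}\le p^{-2k'/j}$. The errors form a geometric series. Its sum is $O(p^{-k'/2})$ if $j=3$ and $O(p^{-2k'/j})$ if $j\geq5$. Thus $M_{l_0}\ll p^{-2k'/j'}$.
\end{proof}

If $p\mid aN_0$, take $l_0=v_p(aN_0)+j+1\le(j+2)v_p(aN_0)$. Then $e^{tX}\in\Gamma_p$ for $t\in p^{l_0}\Z_p$, and \eqref{eSUB} gives
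\begin{equation}\label{eBAD}
\norm{\calD_p}\ll|aN_0|_p^{-(j+3)}p^{-k/j'}.
\end{equation}

\subsection{Good primes}
At the other primes, normalizing the measure on $p\Z_p$ costs a factor $p$. We recover it from the Zariski closure $S\subseteq G$ of $\{e^{tX}:t\in\C\}$. This is a connected commutative group over $\Q$, say of dimension $r$, and is the product of a torus with at most one copy of $\mathbb G_a$. Enlarge $N_0$ so that this description holds over $\Z[1/N_0]$. For $p\nmid N_0$ the group $S(\Z_p)$ surjects onto $S(\F_p)$, and $|S(\F_p)|\asymp p^r$.

We need the following standard estimate. Let $P$ be a nonconstant regular function on $S_{\F_p}$ of bounded degree, and let $\chi_0$ be a character of the torus factor of $S(\F_p)$. Then
\begin{equation}\label{eDEL}
\sum_{s\in S(\F_p)}e_p(P(s))\chi_0(s)\ll p^{r-1/2}.
\end{equation}
Indeed, over $\bar\F_p$ the function $P$ is a Laurent polynomial of bounded degree, and the sheaf attached to $\chi_0$ is a product of Kummer sheaves. For large $p$ the Artin--Schreier sheaf of $P$ has geometric order $p$. The tensor product is therefore geometrically nontrivial, and its top compactly supported cohomology vanishes. The sum of its Betti numbers is bounded in terms of $r$ and the degree by \cite[Theorem 12]{Ka}. Deligne's bound on weights \cite[Th\'eor\`eme 3.3.1]{De} now gives \eqref{eDEL}.

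\begin{prop}\label{pGOOD}
If $p\nmid aN_0$, then $\norm{\calD_p}\ll p^{-k/j'}$.
\end{prop}
\begin{proof}
By \eqref{eSUB} it suffices to bound $D_\calC$ for $\calC=S(\Z_p)$, with mass one. Put $\varphi_i(s)=\omega(n,nsX^i)$. The invariant derivation defined by $X$ takes $\varphi_i$ to $\varphi_{i+1}$, and $\varphi_j(I)=a$ is a unit. So $\varphi_0,\varphi_1,\varphi_2$ are nonconstant modulo $p$. By B\'ezout's theorem, each takes any given value at $O(p^{r-1})$ points of $S(\F_p)$.

Suppose first that $k=1$. Lemma \ref{lSOFT} bounds $\norm{D_\calC}^2$ by the norm of convolution with $\eta\circ\varphi_0$ on $S(\F_p)$, that is, by its largest Fourier coefficient. A character of the additive factor changes $\varphi_0$ by a multiple of the additive coordinate. The result is still nonconstant, since its second derivative is $\varphi_2$. Thus \eqref{eDEL} gives $\norm{D_\calC}^2\ll p^{-1/2}$, as required.

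Now let $k\geq2$. Let $\calC'$ be the kernel of reduction, and relate the cosets of $s$ and $t$ when $\varphi_2(ts^{-1})\equiv0\bmod p$. This is symmetric because $\varphi_2(s^{-1})=-\varphi_2(s)$, and $z\ll p^{r-1}$. By \eqref{eSUB} for $\calC'$ and Proposition \ref{pONE},
\[z\norm{D_{\calC'}}\ll p^{r-1}\cdot p^{-r}\cdot p\cdot p^{-k/j'}=p^{-k/j'}.\]

The operator $R$ is again a convolution. To bound its Fourier coefficients, take a character $\chi$ of $\calC$ and a point $s$ with $\varphi_2(s)$ a unit, and consider
\[\int_{\Z_p}\eta\big(\varphi_0(se^{puX})\big)\chi(e^{puX})\,du.\]
The phase is $\varphi_0(s)+p\varphi_1(s)u+p^2(\frac12\varphi_2(s)u^2+p\,g(u))$, with $g$ integral. The integral is an eigenvalue of the corresponding convolution on $\Z_p$, so by Lemma \ref{lHOR} it is at most $p^{1-k/2}$. The substitution $u\mapsto u+p^{k-2}w$, with $w\in\Z_p$, multiplies it by
\[\eta(p^{k-1}w\varphi_1(s))\,\chi(e^{p^{k-1}wX}).\]
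So it vanishes unless $\varphi_1(s)$ lies in one residue class modulo $p$, determined by $\chi$.

It follows that each coset of $\calC'$ contributes $O(p^{1-r-k/2})$ to a Fourier coefficient, and that only $O(p^{r-1})$ cosets contribute. Hence $\sigma\ll p^{1-r-k/2}$ and $\norm R\ll p^{-k/2}$. Lemma \ref{lSTEP} gives $\norm{D_\calC}^2\ll p^{-2k/j'}+p^{-k/2}$.
\end{proof}

\subsection{The remaining case}
\begin{prop}\label{pNIL}
Suppose that $E(n)$ is not isotropic, and that $\omega(n,nX^i)=0$ for all $X\in\frg$ and $2\le i\le2d+1$. Then there is a nonzero integer $a\ll\norm n^2$ such that $\norm{\calD_p}^2\le|aN_0^4|_p^{-1}p^{-k}$ for all $p\mid N$.
\end{prop}
\begin{proof}
By the Cayley--Hamilton theorem the vanishing holds for all $i\geq2$. So $\varphi(e^X)=\ell(X)$, where $\ell(X)=\omega(n,nX)$. If $\ell$ vanished on $[\frg,\frg]$, the Baker--Campbell--Hausdorff formula would show that $\varphi$ is additive near the identity, and hence on $G^0$. Then
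\begin{equation}\label{eAFF}
\omega(ns-n,nt-n)=\varphi(ts^{-1})+\varphi(s)-\varphi(t)
\end{equation}
would vanish, contrary to our assumption on $E(n)$.

A semisimple $X$ lies in $X^2\C[X]$. Thus $\ell$ vanishes on the span of the semisimple elements, which is an ideal containing a Levi subalgebra. Therefore $\ell([\fru,\fru])\ne0$, where $\fru$ is the Lie algebra of the unipotent radical. Let $\fru_c$ be the last term of the lower central series on which $\ell$ is nonzero, so that $c\geq2$. Choose $X,Y$ from fixed bases of $\fru$ and $\fru_{c-1}$, consisting of integer matrices, with $a=\ell([X,Y])\ne0$.

All longer brackets of $X$ and $Y$ lie in $\fru_{c+1}$. So for $g(s,t)=e^{sX+tY}$ we have
\[\omega(ng(s,t),ng(s',t'))=(s'-s)\ell(X)+(t'-t)\ell(Y)+\tfrac a2(st'-s't).\]
For $s,t\in N_0^2\Z_p$ the matrix $g(s,t)$ lies in $\Gamma_p$. Apply \eqref{eSUB} and Lemma \ref{lSOFT} to the uniform measure on these parameters. Up to unimodular functions of each point separately, the kernel is a tensor product of two kernels $\eta(\pm aN_0^4xy/2)$ on $\Z_p$. Lemma \ref{lHOR} bounds each of them by $(|aN_0^4|_pp^k)^{-1/2}$.
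\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{tMAIN} and \ref{tMODE}}
Fix a basis of $\frg$ consisting of integer matrices, and let $\mathcal X$ be the finite set of its linear combinations with coefficients in $\{0,\dots,2d+1\}$. No nonzero polynomial of degree at most $2d+1$ vanishes on $\mathcal X$. So if $E(n)$ is not isotropic, either Proposition \ref{pNIL} applies, or some $X\in\mathcal X$ satisfies the assumption of Section \ref{sONE}.

In the first case \eqref{eUP} gives the exponent $1/2$. In the second, \eqref{eUP}, \eqref{eBAD} and Proposition \ref{pGOOD} give
\[\Delta_N(f_n)\ll_\epsilon|a|^{j+3}N^{-1/j'+\epsilon},\qquad a\ll\norm n^2.\]
For $d\geq2$ we have $j'\le2d+1$, and we are done. For $d=1$ the matrix $X^2$ is a nonzero scalar, $\omega(n,nX)\ne0$, and $S$ is the norm one group of $\Q[X]$. Proposition \ref{pCONIC} below then gives the exponent $1/3$. This proves the upper bound in Theorem \ref{tMODE}.

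If $G^0$ has no nonzero invariant isotropic rational subspace, it fixes no rational $n\ne0$. So $E(n)$ is nonzero, and hence not isotropic. Summing over the Fourier series of $f$ gives the upper bound in Theorem \ref{tMAIN}.\qed

\section{Maps With Repeated Eigenvalues}\label{sREP}
\subsection{Hermitian structure}\label{sHERM}
Condition \eqref{eS} says that $\Q[A]$ is a product of fields, each stable under $*$. If it fails, there is a nonzero $\beta\in\Q[A]$ with $\beta\beta^*=0$. Indeed, take $\beta$ in the last nonzero power of the nilradical if this radical is nonzero, and otherwise take the idempotent of a factor moved by $*$. The image of $\beta$ is then a nonzero isotropic rational subspace, invariant under the whole centralizer of $A$.

Assume now that \eqref{eS} holds, so that the $E_\theta$ are mutually orthogonal. For the eigenvalues $\pm1$ the centralizer acts on $E_\theta$ as $\Sp(E_\theta)$; in this case we put $F=\Q$. Any other $E_\theta$ is a vector space over a number field $K$, whose dimension $m$ is the multiplicity of the eigenvalues in $\theta$. The involution is the conjugation of $K$ over a subfield $F$. Write $K=F[\delta]$ with $\delta$ integral and $\bar\delta=-\delta$. There is a unique Hermitian form $h$, linear in the second variable, with
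\[\omega(x,y)=\Tr_{K/\Q}(\delta h(x,y)).\]
Put $Q(x)=h(x,x)\in F$. The centralizer acts on $E_\theta$ as the unitary group of $h$, and the symplectic elements of $\Q[A]$ act as the scalars of norm one.

So both canonical groups are products over $\theta$. Let $L\subset E_\theta$ be a lattice containing the projection of $\Z^{2d}$, stable under $\calO_K$ when $K$ is defined. For a place $v\mid p$ of $F$, let $L_v\subset E_v$ be the completions and $n_v$ the component of $n$. The group $\Gamma_p$ contains a product $\prod_{\theta,v}\Gamma_v$ of compact open subgroups of the local groups, with $\Gamma_v$ preserving $L_v$.

Enlarge $N_0$ so that $N_0Q(L)$ is integral and the following hold for $p\nmid N_0$. The prime $p$ is unramified, $\delta$ is a unit, $\Z_p^{2d}=\bigoplus L_v$, and $\Gamma_v$ is the full stabilizer of $L_v$ in the local group. By \eqref{eSUB} and orthogonality,
\begin{equation}\label{ePROD}
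\norm{\calD_p}\le\prod_{\theta,v}\norm{\calD_v},\qquad\calD_v=\int_{\Gamma_v}W(n_vg)\,dg.
\end{equation}
For $p\nmid N_0$ these operators act on $\calH_N$. For $p\mid N_0$ we first extend $W$ to $\Q_p^{2d}$ by Lemma \ref{lWEYL}; constants may depend on these finitely many places. The character $\psi_v=\psi\circ\Tr_{F_v/\Q_p}$ has a level $k_v$ with $q^{-k_v}\asymp|N|_v$. From now on $n$ stands for a nonzero component $n_\theta$.

\subsection{Scalars of norm one}
In the next proposition $m$ is arbitrary, and the algebra $K=F[\delta]$ may also be $F\times F$.

\begin{prop}\label{pCONIC}
If the local group consists of the scalars of norm one and $Q(n)\ne0$, then $\norm{\calD_v}\ll|N_0Q(n)|_v^{-2}|N|_v^{1/3}$.
\end{prop}
\begin{proof}
Identify $x_1+x_2\delta\in K_v$ with $(x_1,x_2)$, and write $[x,y]=x_1y_2-x_2y_1$. Then $W_1(x)=W(xn_v)$ is a Weyl system for this form and the character $\psi_1(t)=\psi_v(2\delta^2Q(n)t)$. Consider the subgroup
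\[\Gamma'=\{\sqrt{1+\delta^2b^2}+b\delta:b\in\varpi^l\calO\}\subseteq\Gamma_v,\]
where $l=1$ if $p\nmid N_0$, and $l$ is a fixed large integer otherwise. Its Haar measure is a multiple of $db$. Put $b=\varpi^lu$. Then
\[\sqrt{1+\delta^2b^2}=1+\tfrac12\delta^2\varpi^{2l}\gamma(u),\]
with $\gamma$ as in Lemma \ref{lCURVE}. We translate by $-1$, rescale the coordinates, and apply that lemma with the character $\psi_1(-\frac12\delta^2\varpi^{3l}t)$. The average $D'$ of $W_1$ over $\Gamma'$ therefore satisfies
\[\norm{D'}\ll q^l|Q(n)|_v^{-1/3}|N|_v^{1/3}.\]
As $\norm{\calD_v}\le\norm{D'}$, this suffices if $p\mid N_0$ or $|Q(n)|_v<1$. In the remaining case we must gain a factor $q$. Here $W_1$ is periodic modulo $p^k$ on $\calO^2$, and $\psi_1$ has level $k$.

For $k=1$ we use \cite[Corollary 4.8 and Lemma 4.9]{K1}. These say that for the norm one group of a quadratic \'etale algebra over $\F_q$, acting in the Weil representation, the matrix element of $W_1(x)$ in any normalized joint eigenfunction is $O(q^{-1/2})$, provided $x$ has nonzero norm. The operator $\calD_v$ is self-adjoint, since $-1\in\Gamma_v$, and commutes with this group. So its norm is the absolute value of such a matrix element.

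Let $k\geq2$. The operators $W_1(p^{k-1}y)$, for $y\in\calO^2$, form a representation of $\F_q^2$. For $\xi\in\F_q^2$, let $\calH_\xi$ be the eigenspace with eigenvalues $\psi_1(p^{k-1}[y,\xi])$. Then $W_1(\beta)$ maps $\calH_\xi$ to $\calH_{\xi+2\beta}$. Write $\calD_v=\sum D_I$ according to the cosets $I$ of $\Gamma'$. These correspond to the $q\pm1$ points $\beta$ of a smooth conic over $\F_q$, and $\norm{D_I}=\norm{D'}/(q\pm1)$.

For each $u\in\calO$, some element of $\Gamma'$ is congruent to $1+p^{k-1}u\delta$ modulo $p^k$. Since $[\beta,\delta\beta]=1$, on $\calH_\xi$ we have
\[W_1(\beta+p^{k-1}u\delta\beta)=\psi_1\big(p^{k-1}u([\delta\beta,\xi]-1)\big)W_1(\beta).\]
Hence $D_I$ vanishes on $\calH_\xi$ unless $[\delta\beta,\xi]=1$ in $\F_q$. In terms of the target $\xi'=\xi+2\beta$, this condition reads $[\delta\beta,\xi']=-1$. A line meets the conic in at most two points. So the block matrix of $\calD_v$ has at most two nonzero blocks in each row and column, and $\norm{\calD_v}\le2\norm{D'}/(q-1)$.
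\end{proof}

\subsection{Unitary and symplectic groups}
Call a vector of $L_v$ \emph{primitive} if it is nonzero modulo every maximal ideal of the integers of $K_v$. Write $n_v=\alpha_vx_0$ with $x_0$ primitive and $\alpha_v\in K_v^\times$ integral. Applying a fixed finite set of $\calO_K$-linear forms on $L$ to $n$ shows that
\begin{equation}\label{eCONT}
\prod_v|\alpha_v\bar\alpha_v|_v^{-1}\ll\norm n^{2[F:\Q]}.
\end{equation}

\begin{prop}\label{pUNIT}
If the local group is the full unitary group and $m\geq2$, then $\norm{\calD_v}\ll(k+1)|\alpha_v\bar\alpha_v|_v^{-m/2}|N|_v^{m/2}$.
\end{prop}
\begin{proof}
Work with the Weyl system $W'(x)=W(\alpha_vx)$. Its character is $\psi'(t)=\psi_v(\alpha_v\bar\alpha_vt)$, of level $k'$ say. Put $\lambda=q^{k'}$; we may assume $k'\geq1$. We must show that the average of $W'$ over $x_0\Gamma_v$ is $O(k'\lambda^{-m/2})$. Give $L_v$ volume one and put $\nu=Q(x_0)$.

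We first describe the orbit as $\Omega\cap\{Q=\nu\}$, where $\Omega\subset L_v$ is an invariant set of primitive vectors, and $1_\Omega$ is a signed sum of boundedly many indicators of cosets of lattices. If $p\nmid N_0$, Witt's theorem over the residue field and Hensel's lemma show that $\Omega$ can be the set of all primitive vectors. If $p\mid N_0$, Witt's theorem over $F_v$ shows that $(g,x)\mapsto(x,xg)$ is a submersion to the manifold of pairs of primitive vectors of equal length. Its image contains a neighbourhood of the compact diagonal. So there is a constant $c\geq1$ such that primitive vectors of equal length that are congruent modulo $\varpi^c$ lie in one orbit. We take $\Omega=x_0\Gamma_v+\varpi^cL_v$.

As $\rho\to0$ through powers of $q$, the measures $\rho^{-1}1_\Omega1_{|Q-\nu|\le\rho}\,dx$ converge weakly to an invariant measure on the orbit. Its mass is $\gg1$. For $p\mid N_0$ this follows from compactness, as $dQ\ne0$ on primitive vectors. For $p\nmid N_0$ it holds because $Q=\nu$ has $\gg q^{2m-1}$ primitive solutions modulo $p$. Now
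\[\rho^{-1}1_{|Q(x)-\nu|\le\rho}=\lambda\int_{|t|\le1/(\lambda\rho)}\psi'(t(Q(x)-\nu))\,dt.\]
Removing $1_\Omega$ by Lemma \ref{lWEYL}, we obtain
\[\norm{\calD_v}\ll\lambda\int_{F_v}\norm{S_t}\,dt,\qquad S_t=\int_{L_v}\psi'(tQ(x))W'(x)\,dx.\]

We estimate $S_t$ by squaring, as in \cite[Proposition 1.4]{K1}:
\[S_t^*S_t=\int_{L_v}\psi'(tQ(y))W'(y)\int_{L_v}\psi'\big(\Tr_{K_v/F_v}h(x,(t-\delta)y)\big)\,dx\,dy.\]
So $\norm{S_t}^2$ is at most the volume of the set of $y\in L_v$ with $(t-\delta)y\in\varpi^{k'}L_v^\vee$. Here $L_v^\vee$ is the dual lattice for $\Tr\,h$, which equals $L_v$ when $p\nmid N_0$.

If $K_v$ is a field, this gives $\norm{S_t}\ll\lambda^{-m}\max(1,|t|)^{-m}$. Since $m\geq2$, we get $\norm{\calD_v}\ll\lambda^{1-m}\le\lambda^{-m/2}$. If $K_v$ splits, regard $\delta$ as an element of $F_v$. Then
\[\norm{S_t}\ll\prod_\pm\min\big(1,(\lambda|t\pm\delta|)^{-m/2}\big).\]
The range $|t|>1$ contributes $O(\lambda^{1-m})$ as before. For $|t|\le1$, one of $|t\pm\delta|$ is $\gg1$, so this range contributes
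\[\ll\lambda^{1-m/2}\int_\calO\min\big(1,(\lambda|u|)^{-m/2}\big)\,du\le(k'+1)\lambda^{-m/2}.\qedhere\]
\end{proof}

\begin{prop}\label{pSYMP}
Suppose that the local group is $\Sp(E_v)$, with $\dim E_v=2m$. If $n\in p^cL_v\setminus p^{c+1}L_v$, then $\norm{\calD_v}\ll p^{2mc}|N|_p^m$.
\end{prop}
\begin{proof}
The orbit of $p^{-c}n$ is $L_v\setminus pL_v$ if $p\nmid N_0$. Otherwise it is a union of cosets of a fixed sublattice, by the compactness argument above. By Lemma \ref{lWEYL}, $\norm{\calD_v}\ll\norm{S_0}$ with $S_0=\int_{L_v}W(p^cx)\,dx$. Squaring as before bounds $\norm{S_0}^2$ by the volume of the set of $y\in L_v$ for which $\psi(p^{2c}\omega(\cdot,y))$ is trivial on $L_v$. This volume is $O(p^{-2m(k-2c)})$.
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{tPOLY} and \ref{tCENT}}
We insert the local bounds in \eqref{ePROD} and \eqref{eUP}, and use $\prod_{v|N}|N|_v=N^{-[F:\Q]}$. The factors depending on $n$ multiply to $O(\norm n^C)$, by the product formula and \eqref{eCONT}.

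Suppose that $A$ has no nonzero invariant isotropic rational subspace. Then \eqref{eS} holds by Section \ref{sHERM}, and $\pm1$ are not eigenvalues. Also $Q(n_\theta)\ne0$ whenever $n_\theta\ne0$, since otherwise $Kn_\theta$ would be isotropic. By Proposition \ref{pCONIC}, each nonzero component contributes $[F:\Q]/3$ to the exponent. The smallest invariant subspace containing $n$ is $\bigoplus Kn_\theta$, so these contributions add up to $d_n/3$.

For the centralizer, assume \eqref{eS}. A nonzero component with $m=1$ has $Q(n_\theta)\neq0$, and contributes $[F:\Q]/3=\frac16\dim E_\theta$. One with $m\geq2$ contributes $m[F:\Q]/2=\frac14\dim E_\theta$, by Proposition \ref{pUNIT}. One for $\pm1$ contributes $\frac12\dim E_\theta$, by Proposition \ref{pSYMP}. The total is $\kappa(n)$.\qed

\section{Super Scars and Optimality}\label{sLOW}
\subsection{Isotropic cosets}
Throughout this section $(N,N_0)=1$, so $D_N(n)$ is the average over all of $C(N)$ and commutes with the Hecke operators. Its real or imaginary part has an eigenvalue of modulus at least $\frac12\norm{D_N(n)}$. The corresponding eigenspace contains a multiplet. Hence
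\begin{equation}\label{eLOW}
\Delta_N(f_n)\geq\tfrac12\norm{D_N(n)}.
\end{equation}
The following lemma extends the construction of scars from common fixed vectors in \cite[Section 5.3]{K1}, which Kelmer bases on an observation of Nonnenmacher.

\begin{lem}\label{lCOSET}
Let $N$ be odd, let $\nu$ be a probability measure on $(\Z/N\Z)^{2d}$, and let $\Lambda$ be an isotropic subgroup. Then $\norm{\sum_x\nu(x)\TN(x)}\geq\nu(n+\Lambda)$.
\end{lem}
\begin{proof}
As in Lemma \ref{lWEYL}, we may restrict $\nu$ to $n+\Lambda$ and translate it by $-n$ without increasing the norm. The operators $\TN(x)$, for $x\in\Lambda$, form a representation of $\Lambda$. They have a common fixed vector, because $\Tr\,\TN(x)=0$ for $x\ne0$.
\end{proof}

\subsection{Necessity of the criteria}
Suppose that $E(n)$ is isotropic, and let $\Lambda$ be the reduction of $E(n)\cap\Z^{2d}$ modulo $p$. Then $nB\in n+\Lambda$ for all $B$ in the reduction of $G^0(\Z_p)$, which has index at most $[G:G^0]$ in $C(p)$. Lemma \ref{lCOSET} and \eqref{eLOW} complete the proof of Theorem \ref{tMODE}.

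If $n\neq0$ lies in an invariant isotropic subspace, that subspace contains $E(n)$. This gives necessity in Theorem \ref{tMAIN}. Necessity in Theorem \ref{tPOLY} follows because polynomials in $A$ preserve every $A$-invariant subspace. Necessity in Theorem \ref{tCENT} follows from the first paragraph of Section \ref{sHERM}.

\begin{proof}[Proof of Corollary \ref{cEXIST}]
If \eqref{eS} fails, there are $n\ne0$ and multiplets for $Z_A(p)$ whose matrix elements at $f_n$ stay away from zero. For any subgroup of $Z_A(p)$, such a multiplet is an orthogonal sum of multiplets for the subgroup. One of them has a matrix element at least as large.

If \eqref{eS} holds, split each $E_\theta$ into orthogonal $K$-lines or, for the eigenvalues $\pm1$, into orthogonal symplectic planes. Let $G$ be the product of the norm one groups of the lines and of a copy of $\mathrm{SO}(2)$ on each plane. This is a torus containing $A$. The summands are irreducible over $\Q$ and pairwise nonisomorphic, so every invariant rational subspace is a sum of some of them and is symplectic. Apply Theorem \ref{tMAIN} to the family generated by $A$ and the reductions of $\{g\in G(\hat\Z):g\equiv I\bmod4\}$. Its operators commute by \cite[Corollary 1.5]{K1}.
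\end{proof}

\subsection{Optimality in Theorems \ref{tPOLY} and \ref{tCENT}}
As in Kelmer's two-dimensional example \cite{K2}, take $N=p^3$. Let $p\nmid N_0$ split completely in all the fields $K$; there are infinitely many such primes. The orthogonal sum $\Z_p^{2d}=\bigoplus L_v$ gives a tensor factorization of $\calH_N$, in which $D_N(n)=\bigotimes\calD_v$. By \eqref{eLOW}, it suffices to bound each factor from below.

For the scalars of norm one, a proportion $1/(p-1)$ of the elements $\beta$ is congruent to $1$ modulo $p$. For these, $\beta n_v-n_v$ lies in $p\Z_p\delta n_v+p^2L_v$, which is isotropic modulo $p^3$. Lemma \ref{lCOSET} gives $\norm{\calD_v}\geq N^{-1/3}$.

For the unitary group, the eigenspaces of $\delta$ split $L_v$ into two invariant Lagrangian summands $L^\pm$. Let $\phi^\pm$ be unit vectors fixed by $W(L^\pm)$. In suitable coordinates they are a delta function and a constant, so $|\langle\phi^+,\phi^-\rangle|=N^{-m/2}$. For $x^\pm\in L^\pm$ we have
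\[\langle W(x^++x^-)\phi^+,\phi^-\rangle=\psi(\omega(x^+,x^-))\langle\phi^+,\phi^-\rangle,\]
and this is constant on each orbit. So $\norm{\calD_v}\geq N^{-m/2}$.

For the symplectic group, the normalized trace of $\calD_v^*\calD_v$ is the reciprocal of the size of the orbit modulo $N$. So $\norm{\calD_v}\geq N^{-m}$.

Each Hermitian component has $[F:\Q]$ places above $p$. Multiplying these bounds gives the exponents $d_n/3$ and $\kappa(n)$.\qed

\subsection{Optimality in Theorem \ref{tMAIN}}
Let $\delta=\sqrt2$ and $K=\Q(\delta)$. Give $K^d$ the symplectic form
\[\omega(x,y)=\sum_{i=1}^dc_i\Tr_{K/\Q}(\delta\bar x_iy_i),\qquad c_i=i^{-3}\prod_{\substack{1\le l\le d\\l\ne i}}(i^2-l^2)^{-1},\]
and identify it with $\Q^{2d}$ by a symplectic basis. Let $G$ be the norm one group of $K$, acting by $x\mapsto(\beta x_1,\beta^2x_2,\dots,\beta^dx_d)$. The $d$ summands are symplectic, irreducible and pairwise nonisomorphic, so there is no nonzero invariant isotropic rational subspace. A suitable power of $3+2\sqrt2$ acts by a hyperbolic integer matrix congruent to $I$ modulo $2$, which therefore lies in $\Sp_\theta(2d,\Z)$.

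Let $n\in\Z^{2d}$ be a nonzero rational multiple of $(1,\dots,1)\in K^d$, and let $X\in\frg$ multiply $x_i$ by $i\delta$. For odd $j$, the number $\omega(n,nX^j)$ is a multiple of $\sum_ic_ii^j$. By Lagrange interpolation this sum vanishes for $j=3,5,\dots,2d-1$. So for large $p$ and $t\in p\Z_p$,
\[\varphi(e^{tX})\equiv t\,\omega(n,nX)\pmod{p^{2d+1}}.\]
By \eqref{eAFF}, the vectors $ne^{tX}-n$ generate an isotropic subgroup modulo $N=p^{2d+1}$. The elements $e^{tX}$ form a subgroup of index $p\pm1$ in $G(\Z_p)$. Lemma \ref{lCOSET} and \eqref{eLOW} give
\[\Delta_N(f_n)\geq\frac1{2(p+1)}\gg N^{-\frac1{2d+1}}.\]
This completes the proof of Theorem \ref{tMAIN}.\qed

\appendix
\section{Oscillatory Integral Operators}
Let $F$ be a $p$-adic field of degree at most $d$, and let $\psi$ have level $k$. Implied constants depend only on $d$. We write $\calO\langle x,y\rangle$ for the ring of power series whose coefficients lie in $\calO$ and tend to zero. The operator with \emph{phase} $\Phi$ has kernel $\psi(\Phi(x,y))$. Adding a function of $x$ or of $y$ to $\Phi$ does not change its norm.

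\begin{lem}\label{lHOR}
Let $I,J$ be balls, and suppose that for some $\rho>0$ we have, on $I\times J$,
\[|\Phi(x,y)-\Phi(x',y)-\Phi(x,y')+\Phi(x',y')|=\rho|x-x'||y-y'|.\]
Then the operator $R$ with phase $\Phi$ on $I\times J$ has norm at most $(\rho q^k)^{-1/2}$.
\end{lem}
\begin{proof}
For $x\ne x'$, the map $y\mapsto\Phi(x,y)-\Phi(x',y)$ multiplies distances by $\rho|x-x'|$. It therefore carries the uniform measure on $J$ to the uniform measure on a ball. So the kernel of $RR^*$ vanishes unless $\rho|x-x'||J|\le q^{-k}$. It is bounded by $|J|$, and Schur's test gives the result.
\end{proof}

If $\Phi\in\calO\langle x,y\rangle$, the double difference divided by $(x-x')(y-y')$ is an integral power series that equals $\Phi_{xy}$ on the diagonal. So the hypothesis holds, with $\rho=|\Phi_{xy}(x_0,y_0)|$, on balls of radius less than $\rho$ about $x_0$ and $y_0$.

\begin{lem}\label{lPOWER}
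Let $3\le j\le2d+1$ and $\Phi\in(x+y)^j+j!\,\varpi\,\calO\langle x,y\rangle$. The operator with phase $\Phi$ on $\{(x,y)\in\calO^2:|x+y|=1\}$ has norm $O(q^{-k/2})$.
\end{lem}
\begin{proof}
We may assume $k\geq1$. On this set $|\Phi_{xy}|=|j(j-1)|$. If $p\le j$, the set is a union of boundedly many blocks to which Lemma \ref{lHOR} applies. So let $p>j$.

If $k=1$, the kernel depends only on $x+y$ modulo $\varpi$, and the norm is
\[\max_bq^{-1}\Big|\sum_{u\in\F_q^\times}\psi(u^j+bu)\Big|.\]
This is at most $jq^{-1/2}$ by Weil's bound.

If $k\geq2$, decompose the operator into blocks $R_{IJ}$ indexed by residue classes. Each has norm at most $q^{-k/2}$, by Lemma \ref{lHOR}. The product $R_{IJ}R_{I'J'}^*$ vanishes if $J\ne J'$. It also vanishes if $J=J'$ and $(x+y)^{j-1}\not\equiv(x'+y)^{j-1}\bmod\varpi$ for $x\in I$, $x'\in I'$ and $y\in J$. Indeed, $y\mapsto\Phi(x,y)-\Phi(x',y)$ then maps $J$ isometrically onto a residue class, over which $\psi$ integrates to zero. So each block has a nonzero product with at most $j-1$ blocks. The same holds for $R_{IJ}^*R_{I'J'}$, and the Cotlar--Stein lemma gives the bound $(j-1)q^{-k/2}$.
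\end{proof}

\begin{lem}\label{lCURVE}
Let $W$ be a Weyl system on $F^2$ for the form $x_1y_2-x_2y_1$, and let $\gamma\in u^2+2\varpi\,\calO\langle u\rangle$. Then
\[\norm{\int_\calO W(u,\gamma(u))\,du}\ll q^{-k/3}.\]
\end{lem}
\begin{proof}
We may assume $k\geq1$. By Lemma \ref{lWEYL} we may use the system $W(a,b)\phi(x)=\psi(b(2x+a))\phi(x+a)$ on $L^2(F)$. The operator then has phase $(x+y)\gamma(y-x)$ on the set $y-x\in\calO$. We split it according to the size of $x+y$. By Schur's test, the part with $|x+y|\le q^{-k/3}$ has norm at most $q^{-k/3}$.

The part with $|x+y|=q^{-l}$, where $0\le l<k/3$, is a direct sum of blocks
\[x=-y_0+\varpi^lx',\qquad y=y_0+\varpi^ly',\qquad x',y'\in\calO,\]
with $2y_0\in\calO$. Expand
\[\gamma(2y_0+\varpi^lw)=c_0+c_1w+\varpi^{2l}(w^2+2\varpi\gamma_1(w)),\qquad\gamma_1\in\calO\langle w\rangle,\]
and note that $(x'+y')(y'-x')^2=\frac43(x'^3+y'^3)-\frac13(x'+y')^3$. Up to functions of one variable, the phase is
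\[-\tfrac13\varpi^{3l}\big((x'+y')^3-6\varpi(x'+y')\gamma_1(y'-x')\big).\]
By Lemma \ref{lPOWER}, each block has norm $O(q^{-l}q^{-(k-3l)/2})=O(q^{(l-k)/2})$. The sum over $l<k/3$ is $O(q^{-k/3})$.

The part with $|x+y|>1$ is a direct sum of blocks $x=x_0+x'$, $y=x_0+y'$, with $x',y'\in\calO$ and $|2x_0|>1$. The phase is $2x_0\Phi$, where
\[\Phi=\Big(1+\frac{x'+y'}{2x_0}\Big)\gamma(y'-x')\in\calO\langle x',y'\rangle,\qquad|\Phi_{x'y'}|=|2|.\]
For odd $p$ we have $\Phi\equiv(y'-x')^2\bmod\varpi$, and Lemma \ref{lHOR} applies to the whole block. For $p=2$ it applies after cutting the block into boundedly many pieces. In both cases the norm is $O(q^{-k/2})$.
\end{proof}

\begin{thebibliography}{KORS}
\bibitem[BS]{BS} S.~Bhakta and I.~E.~Shparlinski, \emph{On the equidistribution of eigenfunctions of higher dimensional cat maps modulo prime powers}, arXiv:2611.13720.

\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

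\bibitem[FND]{FND} F.~Faure, S.~Nonnenmacher and S.~De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. \textbf{239} (2003), 449--492.

\bibitem[FD]{FD} V.~Ferrari-Dominguez, \emph{Semiclassical measures for quantized elliptic and parabolic symplectic linear maps of the multidimensional torus}, arXiv:2610.26382.

\bibitem[GH1]{GH1} S.~Gurevich and R.~Hadani, \emph{Proof of the Kurlberg--Rudnick rate conjecture}, Ann. of Math. \textbf{174} (2011), 1--54.

\bibitem[GH2]{GH2} S.~Gurevich and R.~Hadani, \emph{Notes on the self-reducibility of the Weil representation and higher-dimensional quantum chaos}, arXiv:0708.0755.

\bibitem[HB]{HB} J.~H.~Hannay and M.~V.~Berry, \emph{Quantization of linear maps on a torus---Fresnel diffraction by a periodic grating}, Phys. D \textbf{1} (1980), 267--290.

\bibitem[Ka]{Ka} N.~M.~Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

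\bibitem[K1]{K1} D.~Kelmer, \emph{Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus}, Ann. of Math. \textbf{171} (2010), 815--879. Numbering refers to arXiv:math-ph/0510079.

\bibitem[K2]{K2} D.~Kelmer, \emph{On matrix elements for the quantized cat map modulo prime powers}, Ann. Henri Poincar\'e \textbf{9} (2008), 1479--1501.

\bibitem[KORS]{KORS} P.~Kurlberg, A.~Ostafe, Z.~Rudnick and I.~E.~Shparlinski, \emph{On quantum ergodicity for higher dimensional cat maps}, arXiv:2411.05997.

\bibitem[KR]{KR} P.~Kurlberg and Z.~Rudnick, \emph{Hecke theory and equidistribution for the quantization of linear maps of the torus}, Duke Math. J. \textbf{103} (2000), 47--77.

\bibitem[MS]{MS} D.~M\"uller and A.~Seeger, \emph{Singular spherical maximal operators on a class of two step nilpotent Lie groups}, Israel J. Math. \textbf{141} (2004), 315--340.

\bibitem[NT]{NT} H.~Narnhofer and W.~Thirring, \emph{$C^*$-dynamical systems that are asymptotically highly anticommutative}, Lett. Math. Phys. \textbf{35} (1995), 145--154.
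\end{thebibliography}
\end{document}
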